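\documentclass[11pt, reqno]{amsart}

\usepackage[scr=euler]{mathalfa}
\usepackage{amsmath, amssymb}
\usepackage[hyphens]{url}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ek}{\mathbb{E}_{k}}
\newcommand{\En}{\mathbb{E}_{n}}
\newcommand{\Pk}{\mathbb{P}_{k}}
\newcommand{\Pkn}{\mathbb{P}_{k,n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pref}{\sqsubseteq}
\newcommand{\spref}{\sqsubset}
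\newcommand{\up}{{\uparrow}}
\newcommand{\cv}{^{\smile}}
\newcommand{\cmp}{\mathbin{;}}
\newcommand{\EF}{Ehrenfeucht-Fra\"{i}ss\'{e}}

\title[Game Comonads and Homomorphism Preservation]{Game Comonads and Homomorphism Preservation: \\ From Mutual Simulation to CoKleisli Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramsky and Shah characterized equivalence in an existential positive logic, in the full logic, and in its counting extension by three relations attached to a game comonad. We ask when the coarsest of these relations can be turned into the finest by passing to homomorphically equivalent structures.
For the \EF\ comonad this is always possible, with finite structures and with no loss in the number of rounds. The proof is a short parity argument. It gives Rossman's finite homomorphism preservation theorem with optimal quantifier rank, extended to infinitary logic with counting and to the separation of two classes.
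For the pebbling comonad the corresponding statement is false for every $k \geq 3$: homomorphism preservation fails for $k$-variable infinitary logic, over finite and over arbitrary structures.
When pebbles and rounds are both bounded, preservation holds again, with counting and with both bounds kept, although the number of steps needed to witness it is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

A game comonad $\CC$ sends a relational structure $\As$ to a structure $\CC\As$ made of the plays of a model comparison game on $\As$. Introduced for pebble games by Abramsky, Dawar and Wang \cite{ADW}, these comonads were developed by Abramsky and Shah \cite{AS} into a uniform account of several logical equivalences. In that account each comonad gives three equivalence relations, and each relation is matched with a logic.

This paper concerns the distance between the three relations. For the \EF\ comonad we show that, on finite structures, the distance disappears once structures are taken up to homomorphic equivalence. We then determine how much of this survives for the pebbling comonad.

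\subsection*{The setting}
Write $\As \rightleftarrows_{\CC} \Bs$ if there are homomorphisms $\CC\As \to \Bs$ and $\CC\Bs \to \As$. Write $\As \leftrightarrow_{\CC} \Bs$ for the back-and-forth equivalence of \cite{AS}, and $\As \cong_{\CC} \Bs$ for coKleisli isomorphism. For the \EF\ comonad $\Ek$, let $\LL$ be the logic $\LL_k$ of quantifier rank $\leq k$. For the pebbling comonad $\Pk$, let it be the $k$-variable logic $\LL^k$. Infinite conjunctions and disjunctions are allowed in both. The existential positive fragment is $\exists\LL$, and the extension by counting quantifiers is $\LL(\#)$. Our starting point is the first main theorem of Abramsky and Shah.

\begin{theorem}[{\cite[Theorem 1.2]{AS}}]\label{thm:AS}
Let $\CC$ be $\Ek$ or $\Pk$, and let $\As$, $\Bs$ be finite. Then:
\begin{enumerate}
\item $\As \rightleftarrows_{\CC} \Bs$ iff $\As$ and $\Bs$ agree on $\exists\LL$.
\item $\As \leftrightarrow_{\CC} \Bs$ iff $\As$ and $\Bs$ agree on $\LL$.
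\item $\As \cong_{\CC} \Bs$ iff $\As$ and $\Bs$ agree on $\LL(\#)$.
\end{enumerate}
\end{theorem}

A pair of coKleisli morphisms can only be expected to transfer properties that are preserved under homomorphisms. The strongest possible form of clause (1) would say that it transfers \emph{all} such properties expressible in $\LL(\#)$, and that clause (3) is the reason why. For the third comonad of \cite{AS}, the modal one, preservation theorems of this kind are due to Abramsky and Reggio \cite{AR}, so we consider only $\Ek$ and $\Pk$.

\subsection*{Main Results}
Our first result is this strongest form, for $\Ek$.

\begin{theorem}\label{thm:main}
Let $k \geq 1$, and let $\As$, $\Bs$ be finite structures with at most $N$ elements. The following are equivalent:
\begin{enumerate}
\item $\As \rightleftarrows_{\Ek} \Bs$.
\item $\As$ and $\Bs$ are retracts of finite structures $\As'$ and $\Bs'$ with $\As' \cong_{\Ek} \Bs'$.
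\item $\As$ and $\Bs$ are homomorphically equivalent to finite structures $\As'$ and $\Bs'$ with $\As' \leftrightarrow_{\Ek} \Bs'$.
\item $\As$ and $\Bs$ agree on every sentence of $\LL_k(\#)$ that is preserved under homomorphisms between finite structures.
\end{enumerate}
The structures in \textup{(2)} can be chosen with at most $N \cdot 2^{N^{k-1}}$ elements.
\end{theorem}

The closest earlier results are Rossman's. In \cite{R08} he proved that (1) implies (3) if $\As'$ and $\Bs'$ may be infinite; this construction is axiomatized in \cite{AR}. He also obtained finite $\As'$ and $\Bs'$, at the price of assuming (1) for a number of rounds non-elementary in $k$, and deduced the homomorphism preservation theorem for finite structures. He later reduced the loss in that theorem to a polynomial \cite{R17}, and then removed it \cite{R25}. The last of these proofs applies a Cai-F\"urer-Immerman construction \cite{CFI} to the minimal models of a given first-order sentence.

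Theorem~\ref{thm:main} provides finite witnesses, for arbitrary pairs of structures, with the same $k$ on both sides and with counting equivalence in place of first-order equivalence. Since it is an equivalence, its resource bound is optimal. The construction also gives a preservation theorem for $\LL_k(\#)$, which covers for instance parity and majority quantifiers, and more generally a separation theorem for two classes (Corollary~\ref{cor:sep}).

One would like the same theorem for the pebbling comonad, which is left outside the scope of \cite{AR}. Our second result shows that it is false, and that counting and finiteness are not to blame.

\begin{theorem}\label{thm:pebble}
For every $k \geq 3$ there are finite structures, related by $\rightleftarrows_{\Pk}$, which disagree on a sentence of $\LL^k$ that is preserved under homomorphisms between arbitrary structures. For $k \leq 2$ there is no such example, even if preservation is required only between finite structures.
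\end{theorem}

The sentence is a countable disjunction of first-order sentences. This contrasts with the theorem of Bova and Chen \cite{BC} that an existential positive first-order sentence cannot be written with fewer variables by using negation. Failures of homomorphism preservation for fixed-point logics over finite structures are known \cite{DK,BK,BPR}; the sentence here is preserved on all structures.

Finally, we consider Paine's comonad $\Pkn$ \cite{Paine}, which allows $k$ pebbles and $n$ rounds. It corresponds to the logic $\LL^k_n$ with $k$ variables and quantifier rank $\leq n$.

\begin{theorem}\label{thm:bounded}
Let $k, n \geq 1$.
\begin{enumerate}
\item For finite $\As$ and $\Bs$, there is a homomorphism $\Pkn\As \to \Bs$ iff there is a chain of finite structures
\[ \As \to \Xs_1 \cong_{\Pkn} \Ys_1 \to \Xs_2 \cong_{\Pkn} \cdots \to \Xs_m \cong_{\Pkn} \Ys_m \to \Bs . \]
\item A sentence of $\LL^k_n(\#)$ that is preserved under homomorphisms between finite structures is equivalent, on finite structures, to an existential positive first-order sentence with $k$ variables and quantifier rank $\leq n$.
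\item For $k \geq 3$ there are finite $\As$ and $\Bs$, independent of $n$, such that $\Pkn\As \to \Bs$ but every such chain has $m > (n-k-2)/2$. This remains so if infinite structures are allowed and $\cong_{\Pkn}$ is weakened to agreement on the first-order sentences of $\LL^k_n$.
\end{enumerate}
\end{theorem}

Paine studied the simultaneous preservation of rank and variables for first-order logic over all structures, and obtained it for $n \leq k+2$ (\cite{Paine}; see also \cite[Theorem 6.13]{Abr}). Part (3) shows that a single model construction, of the kind used in \cite{R08,AR}, cannot exist for $k \geq 3$ and $n \geq k+4$. Our proof of (1) and (2) uses the $\Ek$ construction to produce minimal models. It then follows the pattern of Rossman's argument in \cite{R25}, and relies on a monotonicity theorem of Adler and Fluck \cite{AF}.

\section{Background}

\subsection{Notational preliminaries}
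Vocabularies are finite and relational, with positive arities. A structure $\As$ has a non-empty universe $A$. We write $\As \to \Bs$ if there is a homomorphism, and $\As + \Bs$ for the disjoint union. Two structures are \emph{homomorphically equivalent} if each maps to the other. A \emph{core} is a finite structure whose endomorphisms are all automorphisms; every finite structure is homomorphically equivalent to a core. A class $\KK$ of finite structures is \emph{closed under homomorphisms} if $\As \in \KK$ and $\As \to \Bs$ imply $\Bs \in \KK$, for finite $\Bs$.

The prefix order on sequences is $\pref$, and its strict version is $\spref$. Symmetric difference of sets is $\oplus$.

\subsection{Game comonads}
The elements of $\CC\As$ are called \emph{plays}. For $\Ek$ they are the non-empty sequences of at most $k$ elements of $A$. For $\Pk$ they are the non-empty finite sequences of moves $(p,a)$, with pebble $p \in \{1, \ldots, k\}$ and $a \in A$. For $\Pkn$ they are the sequences of this second kind of length at most $n$. The element in the last move of $s$ is $\ve s$, and we say that $s$ \emph{ends in} $\ve s$.

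We say that $s$ is \emph{live in} $t$ if $s \pref t$ and, in the pebbling cases, the pebble of the last move of $s$ is not used in any later move of $t$. Clearly:
\begin{equation}\label{eq:live}
\text{if $s$ is live in $t$ and $s \pref s' \pref t$, then $s$ is live in $s'$.}
\end{equation}
A tuple $(s_1, \ldots, s_r)$ belongs to $R^{\CC\As}$ iff all its entries are live in one of them, and $(\ve s_1, \ldots, \ve s_r) \in R^{\As}$. Thus $\ve : \CC\As \to \As$ is a homomorphism. A homomorphism $\As \to \Bs$ induces one $\CC\As \to \CC\Bs$, move by move.

Given $f : \CC\As \to \Bs$, the coextension $f^* : \CC\As \to \CC\Bs$ replaces the element in the $i$th move of a play by the value of $f$ on the prefix of length $i$, and keeps the pebbles. The homomorphism $f$ is an \emph{$I$-morphism} if $f(s) = f(t)$ whenever $s$ is live in $t$ and $\ve s = \ve t$. As in \cite{AS}, $\As \cong_{\CC} \Bs$ means that there are $I$-morphisms $f : \CC\As \to \Bs$ and $g : \CC\Bs \to \As$ with $g \circ f^* = \ve$ and $f \circ g^* = \ve$. For the mere existence of a homomorphism $\CC\As \to \Bs$, the $I$-morphism condition makes no difference \cite{ADW,AS}. About $\leftrightarrow_{\CC}$ we need only Theorem~\ref{thm:AS}(2).

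\subsection{Logic and games}
We use the following standard facts; see \cite{ADW,AS}, and \cite{Paine,DJR} for $\Pkn$. They rest on the games of Kolaitis and Vardi \cite{KV} and Hella \cite{Hella}.

\begin{proposition}\label{prop:facts}
Let $(\CC,\LL)$ be $(\Ek,\LL_k)$, $(\Pk,\LL^k)$ or $(\Pkn,\LL^k_n)$.
\begin{enumerate}
\item If $\CC\As \to \Bs$, then every sentence of $\exists\LL$ true in $\As$ is true in $\Bs$.
\item If $\As$ and $\Bs$ are finite and $\As \cong_{\CC} \Bs$, then they agree on $\LL(\#)$.
\item If $\As$ is finite and $\CC$ is $\Ek$ or $\Pkn$, there is a first-order sentence $\chi_{\As}$ of $\exists\LL$ such that $\Bs \models \chi_{\As}$ iff $\CC\As \to \Bs$.
\item $\Pk\As \to \Bs$ iff there is a non-empty family $\HH$ of partial homomorphisms from $\As$ to $\Bs$, with domains of size $\leq k$, which is closed under restriction and in which every member with domain of size $< k$ extends to any given element of $A$.
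\end{enumerate}
\end{proposition}

The sentence in (3) is the canonical query of $\CC\As$, with quantifiers nested along the prefix order. Up to equivalence there are finitely many first-order sentences of bounded rank. Hence any disjunction of sentences $\chi_{\As}$ is equivalent to a finite one, and for fixed $n$ the structures $\En\As$, with $\As$ finite, fall into finitely many classes under homomorphic equivalence.

\section{Parity Structures}\label{sec:parity}

Throughout this section $\CC$ is $\Ek$ or $\Pkn$. We attach to $\As$ two structures, made of the even and the odd sets of plays. They are an instance of the idea of Cai, F\"urer and Immerman \cite{CFI}, in its linear-algebraic form \cite{ABD}: a homogeneous and an inhomogeneous linear system look alike wherever the second can be solved. The point here is to take the plays themselves as coordinates.

\subsection{The construction}
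To deal with equality, we first trace each play back to the move at which its last element came into view. Define $\rho(t)$ by recursion on the length of $t$. If some $s \spref t$ is live in $t$ and has $\ve s = \ve t$, put $\rho(t) := \rho(s)$ for the longest such $s$. Otherwise put $\rho(t) := t$. Then $\rho(t) \pref t$ and $\ve\rho(t) = \ve t$. For $\Ek$, $\rho(t)$ is just the shortest prefix of $t$ that ends in $\ve t$.

\begin{lemma}\label{lem:rho}
Let $s$ be live in $t$.
\begin{enumerate}
\item If $\ve s = \ve t$, then $\rho(s) = \rho(t)$.
\item If $\rho(s) \spref w \pref t$, then some proper prefix of $w$ is live in $w$ and ends in $\ve s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on the length of $t$, and may assume $s \neq t$. Let $s'$ be the prefix used to define $\rho(t)$. Then $s \pref s' \spref t$, so $s$ is live in $s'$ by \eqref{eq:live}. Hence $\rho(s) = \rho(s') = \rho(t)$.

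(2) We use induction on the length of $s$. The plays $s$ and $w$ are comparable. If $s \spref w$, then $s$ itself will do, by \eqref{eq:live}. Otherwise $\rho(s) \spref w \pref s$. Then $\rho(s) = \rho(s')$ for some $s' \spref s$ which is live in $s$ and ends in $\ve s$. Apply the induction hypothesis to the pair $s'$, $s$.
\end{proof}

For $a \in A$, let $G_a := \{ \rho(s) \mid s \in \CC A, \ \ve s = a \}$. For $j \in \{0,1\}$, the \emph{parity structure} $\As^j$ has universe
\[ \{ (a,S) \mid a \in A, \ S \text{ a finite subset of } G_a, \ |S| \equiv j \bmod 2 \} . \]
A tuple $((a_1,S_1), \ldots, (a_r,S_r))$ belongs to $R^{\As^j}$ iff $(a_1, \ldots, a_r) \in R^{\As}$ and there is a finite set $T$ of tuples $\vec{s} \in R^{\CC\As}$, each with $\ve s_i = a_i$ for all $i$, such that
\[ S_i \; = \; \bigoplus_{\vec{s} \in T} \{ \rho(s_i) \} \qquad (1 \leq i \leq r). \]
We call $T$ a \emph{witness} for the tuple. If $\As$ is finite, so are $\As^0$ and $\As^1$. The projection $\pi(a,S) := a$ is a homomorphism $\As^j \to \As$.

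\begin{proposition}\label{prop:iso}
$\As$ is a retract of $\As^0$, and $\As^0 \cong_{\CC} \As^1$.
\end{proposition}
\begin{proof}
The map $a \mapsto (a,\varnothing)$ is a homomorphism, with empty witnesses, and $\pi$ is left inverse to it.

For a play $s$ in $\As^j$, let $\pi s$ be the play in $\As$ obtained by projecting each move. Define $f_j : \CC\As^j \to \As^{1-j}$ by
\[ f_j(s) \; := \; (a, \; S \oplus \{ \rho(\pi s) \}), \qquad \text{where } \ve s = (a,S). \]
Suppose $(s_1, \ldots, s_r) \in R^{\CC\As^j}$, and let $T$ be a witness for $(\ve s_1, \ldots, \ve s_r)$. The tuple $(\pi s_1, \ldots, \pi s_r)$ lies in $R^{\CC\As}$, and $T \oplus \{ (\pi s_1, \ldots, \pi s_r) \}$ is a witness for $(f_j(s_1), \ldots, f_j(s_r))$. So $f_j$ is a homomorphism. It is an $I$-morphism by Lemma~\ref{lem:rho}(1).

Finally $\pi f_j^*(s) = \pi s$. Thus $f_{1-j}(f_j^*(s))$ is obtained from $\ve s$ by adding $\rho(\pi s)$ twice, and so equals $\ve s$.
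\end{proof}

\subsection{Following the parity}
Let $w$ be a play or the empty sequence, and let $\up w$ be the set of plays that have $w$ as a prefix. We say that $(a,S) \in \As^1$ is \emph{odd at $w$} if $|S \cap \up w|$ is odd. Every element of $\As^1$ is odd at the empty sequence.

\begin{lemma}\label{lem:step}
If $(a,S)$ is odd at $w$, and $w$ does not end in $a$, then $(a,S)$ is odd at some play that extends $w$ by one move.
\end{lemma}
\begin{proof}
Every member of $S$ ends in $a$, so $w \notin S$. Partition $S \cap \up w$ according to the move that follows $w$. One of the parts is odd.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(a,S)$ and $(b,S')$ occur in a common tuple of a relation of $\As^1$. Let $w$ be a play such that no proper prefix live in $w$ ends in $a$ or $b$. Then $(a,S)$ is odd at $w$ iff $(b,S')$ is.
\end{lemma}
\begin{proof}
Let the two elements occupy positions $i$ and $l$, and let $T$ be a witness. Modulo $2$, $|S \cap \up w|$ is the number of $\vec{s} \in T$ with $w \pref \rho(s_i)$, and similarly for $S'$. By symmetry it suffices to show that $w \pref \rho(s_i)$ implies $w \pref \rho(s_l)$.

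Let $t$ be the entry of $\vec{s}$ in which all entries are live. Both $w$ and $\rho(s_l)$ are prefixes of $t$, so they are comparable. If $\rho(s_l) \spref w$, then Lemma~\ref{lem:rho}(2) gives a proper prefix live in $w$ and ending in $b$, which is excluded.
\end{proof}

\section{The \EF\ Comonad}

In this section the parity structures are formed with $\CC = \Ek$. Sending $s$ to $(\ve s, \{\rho(s)\})$ gives a homomorphism $\Ek\As \to \As^1$. The key observation is that there is also one in the other direction.

\begin{theorem}\label{thm:sandwich}
For every structure $\As$,
\[ \As \; \to \; \As^0 \; \cong_{\Ek} \; \As^1 \; \to \; \Ek\As . \]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:iso}, only the last arrow has to be constructed. Fix a linear order on $A$. Given $(a,S) \in \As^1$, define $w_0, w_1, \ldots$ as follows. Let $w_0$ be the empty sequence. If $w_i$ ends in $a$, stop. Otherwise let $w_{i+1} := w_i[c]$, where $c$ is the least element such that $(a,S)$ is odd at the play $w_i[c]$. Such elements exist by Lemma~\ref{lem:step}, and there are finitely many because $S$ is finite. Plays have length at most $k$, so the process stops. Let $h(a,S)$ be the final play. It ends in $a$.

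Let $(a,S)$ and $(b,S')$ occur in a common tuple. Suppose their two processes have reached the same $w_i$, and neither stops there. Then neither $a$ nor $b$ occurs in $w_i$. So Lemma~\ref{lem:transfer} applies to $w_i[c]$ for every $c$, and the two processes choose the same $w_{i+1}$. It follows that they agree until one of them stops, so $h(a,S)$ and $h(b,S')$ are comparable.

Thus $h$ sends a tuple of $R^{\As^1}$ to a tuple of pairwise comparable plays whose last elements form a tuple of $R^{\As}$. This is a tuple of $R^{\Ek\As}$.
\end{proof}

\begin{remark}
Let $\As$ be a directed cycle of length $m \geq 3$, and let $k = 2$. Apart from isolated points, $\As^0$ consists of the cycle and $m$ disjoint edges, while $\As^1$ consists of $m$ disjoint directed paths with two edges. The two have the same in- and out-degree statistics, and $\As^1$ maps to $\mathbb{E}_2\As$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
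$(1) \Rightarrow (2)$. Put
\[ \As' := \As^0 + \Bs^1, \qquad \Bs' := \As^1 + \Bs^0 . \]
Since $\As$ is a retract of $\As^0$ and $\Bs^1 \to \Ek\Bs \to \As$, it is a retract of $\As'$. In the same way $\Bs$ is a retract of $\Bs'$.

The isomorphisms $\As^0 \cong_{\Ek} \As^1$ and $\Bs^1 \cong_{\Ek} \Bs^0$ combine to give $\As' \cong_{\Ek} \Bs'$. Indeed, given a play in a disjoint union, keep only the moves in the same summand as the last one, and apply the $I$-morphism for that summand. Every tuple of a relation lies in a single summand, so this defines $I$-morphisms in both directions. They are inverse because they are so on each summand.

The set $G_a$ consists of the plays in which $a$ occurs in the last position only. Hence $|G_a| \leq \sum_{i<k} (N-1)^i \leq N^{k-1}$, and each parity structure has at most $N \cdot 2^{N^{k-1}-1}$ elements.

$(2) \Rightarrow (3)$ follows from Theorem~\ref{thm:AS}. For $(3) \Rightarrow (1)$, Theorem~\ref{thm:AS} gives $\As' \rightleftarrows_{\Ek} \Bs'$, and this relation is invariant under homomorphic equivalence.

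$(2) \Rightarrow (4)$. A sentence as in (4) has the same truth value in $\As$ and $\As'$, and in $\Bs$ and $\Bs'$, by preservation. It has the same value in $\As'$ and $\Bs'$ by Theorem~\ref{thm:AS}(3).

$(4) \Rightarrow (1)$. Sentences of $\exists\LL_k$ are preserved under homomorphisms, so Theorem~\ref{thm:AS}(1) applies.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $\KK$ and $\mathcal{N}$ be classes of finite structures such that $\KK$ and the complement of $\mathcal{N}$ are closed under homomorphisms. If some sentence of $\LL_k(\#)$ is true throughout $\KK$ and false throughout $\mathcal{N}$, then so is some existential positive first-order sentence of quantifier rank $\leq k$.
\end{corollary}
\begin{proof}
Take $\bigvee_{\As \in \KK} \chi_{\As}$, which is equivalent to a finite disjunction. It holds throughout $\KK$, since $\Ek\As \to \As$. Suppose it holds in some $\Bs \in \mathcal{N}$, so that $\Ek\As \to \Bs$ for some $\As \in \KK$. By Theorem~\ref{thm:sandwich}, $\As^0 \in \KK$ and $\As^1 \in \mathcal{N}$. But these two structures agree on $\LL_k(\#)$.
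\end{proof}

Taking $\mathcal{N}$ to be the complement of $\KK$ gives the equirank preservation theorem for $\LL_k(\#)$ over finite structures. Its first-order case is the equirank theorem of \cite{R25}.

\section{The Pebbling Comonad}\label{sec:pebble}

We now prove Theorem~\ref{thm:pebble}. The idea is as follows. Three variables cannot assert the existence of a four-element clique. They can, however, assert a consequence of it that holds for \emph{every} element near two of its vertices. This consequence in turn yields a clique in which one edge is replaced by a definable relation, so the argument can be repeated indefinitely.

\subsection{The sentences}
We begin with $k = 3$, and six binary symbols $E_{ij}$ for $0 \leq i < j \leq 3$. A \emph{term} is built from these by composition ($\cmp$, read from left to right), converse (${}\cv$) and intersection. A term is expressed by a first-order formula with three variables, using only $\exists$ and $\wedge$. Any two of the variables may be the free ones, and the quantifier rank is the nesting depth of composition.

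Put $\alpha := E_{02} \cmp E_{23}$. For a term $\theta$, define
\begin{align*}
\Sigma[\theta] &:= (E_{01} \cmp E_{01}\cv) \; \cap \; (\alpha \cmp \theta\cv) \; \cap \; \bigl( ((E_{01} \cmp E_{12}) \cap (\alpha \cmp E_{23}\cv)) \cmp E_{02}\cv \bigr), \\
\theta^+ &:= \Sigma[\theta] \cmp \theta ,
\end{align*}
and the sentences
\begin{align*}
\kappa[\theta] := {} & \exists x_0 x_1 x_2 x_3 \, \Bigl( \theta(x_0,x_3) \wedge \bigwedge_{i<j, \ (i,j) \neq (0,3)} E_{ij}(x_i,x_j) \Bigr), \\
\psi[\theta] := {} & \exists x \exists y \, \Bigl( E_{13}(x,y) \wedge \exists z \, \bigl( E_{12}(x,z) \wedge E_{23}(z,y) \wedge (E_{01}\cv \cmp E_{02})(x,z) \bigr) \\
& \qquad\quad {} \wedge \forall z \, \bigl( E_{01}(z,x) \wedge \alpha(z,y) \rightarrow \theta^+(z,y) \bigr) \Bigr).
\end{align*}
The sentence $\kappa[\theta]$ is existential positive, while $\psi[\theta]$ uses only three variables.

\begin{lemma}\label{lem:implications}
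In every structure, $\kappa[\theta]$ implies $\psi[\theta]$, and $\psi[\theta]$ implies $\kappa[\theta^+]$.
\end{lemma}
\begin{proof}
Let $x_0, \ldots, x_3$ witness $\kappa[\theta]$, and take $x := x_1$, $y := x_3$. The first two conjuncts of $\psi[\theta]$ hold, with $z := x_2$. For the third, suppose $E_{01}(u,x_1)$ and $\alpha(u,x_3)$. Then $(u,x_0)$ lies in $E_{01} \cmp E_{01}\cv$ through $x_1$, and in $\alpha \cmp \theta\cv$ through $x_3$. Also $(u,x_2)$ lies in $E_{01} \cmp E_{12}$ through $x_1$ and in $\alpha \cmp E_{23}\cv$ through $x_3$, and $E_{02}(x_0,x_2)$ holds. Hence $\Sigma[\theta](u,x_0)$, and therefore $\theta^+(u,x_3)$.

Now suppose $\psi[\theta]$ holds. Its first two conjuncts provide $x_0, \ldots, x_3$, with $x_1 = x$ and $x_3 = y$, such that $E_{ij}(x_i,x_j)$ holds for all $(i,j) \neq (0,3)$. In particular $E_{01}(x_0,x_1)$ and $\alpha(x_0,x_3)$ hold. The third conjunct gives $\theta^+(x_0,x_3)$.
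\end{proof}

Put $\theta_0 := E_{03}$ and $\theta_{i+1} := \theta_i^+$, and write $\kappa_i := \kappa[\theta_i]$ and $\psi_i := \psi[\theta_i]$. If $\theta$ has rank $r$, then $\theta^+$ has rank $\max(4,r+2)$. So $\theta_{i+1}$ has rank $2i+4$, and $\psi_i$ has rank $2i+7$.

\subsection{The structures}
Let $\As_3$ have universe $\{0,1,2,3\}$, with $E_{ij} = \{(i,j)\}$. It satisfies $\kappa_0$.

Let $V := \mathbb{F}_7^2$, and let $H := \{1,2,4\}$ be the group of non-zero squares in $\mathbb{F}_7$. Note that $-H = \{3,5,6\}$. Put
\[ \begin{array}{lll}
e_{01} = (1,0), \quad & e_{02} = (0,1), \quad & e_{03} = (1,-1), \\
e_{12} = (-1,1), \quad & e_{13} = (0,-1), \quad & e_{23} = (2,1).
\end{array} \]
The structure $\Bs_3$ has universe $V$, and $E_{ij}(v,w)$ holds iff $w - v \in He_{ij}$. The maps $v \mapsto hv + c$, for $h \in H$ and $c \in V$, are automorphisms of $\Bs_3$. They act transitively on each relation $E_{ij}$.

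\begin{lemma}\label{lem:triangles}
A partial homomorphism from $\As_3$ to $\Bs_3$ defined on at most two elements extends to any further element.
\end{lemma}
\begin{proof}
The identities
\[ e_{01} + e_{12} = e_{02}, \quad e_{01} + e_{13} = e_{03}, \quad 2e_{02} + 4e_{23} = e_{03}, \quad 2e_{12} + e_{23} = 4e_{13} \]
show that each three-element substructure of $\As_3$ maps to $\Bs_3$. By transitivity, such a map can be moved by an automorphism so as to extend the given one.
\end{proof}

\begin{lemma}\label{lem:false}
Every $\kappa_i$ is false in $\Bs_3$.
\end{lemma}
\begin{proof}
Suppose first that $x_0, \ldots, x_3$ witness $\kappa_0$. By transitivity we may take $x_0 = 0$ and $x_1 = (1,0)$. Then $x_2 = (0,h)$ with $(-1,h) \in H(-1,1)$, so $h = 1$. Next, $x_3 = (h',-h')$ with $(h'-1,-h') \in H(0,-1)$, so $h' = 1$. But now $x_3 - x_2 = (1,5)$, which is not in $He_{23} = \{(2,1),(4,2),(1,4)\}$.

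It remains to show that $\theta_i \subseteq E_{03}$ in $\Bs_3$ for all $i$. By induction it is enough to prove that, if $\theta \subseteq E_{03}$, then $\Sigma[\theta](u,z)$ implies $u = z$. Below, the letter $h$, with or without a subscript, denotes an element of $H$.

The first conjunct of $\Sigma[\theta]$ gives $z - u = (s,0)$ for some $s$. Suppose $s \neq 0$. The second conjunct gives
\[ (s,0) \; = \; h_1 e_{02} + h_2 e_{23} - h_3 e_{03} \; = \; (2h_2 - h_3, \; h_1 + h_2 + h_3). \]
If $h_3 = h_2$, then $h_1 = -2h_2 \notin H$. If $h_3 = 2h_2$, then $s = 0$. So $h_3 = 4h_2$, and $s = -2h_2 \in -H$.

The third conjunct gives an element $y$ with $y - z = he_{02}$, so that $y - u = (s,h)$, and
\[ (s,h) \; = \; h_4 e_{01} + h_5 e_{12} \; = \; h_6 e_{02} + (h_7 - h_8) e_{23} . \]
The first expression yields $h_5 = h$ and $s = h_4 - h$. Hence $s/h \in \{0,1,3\}$. Since also $s/h \in -H$, we get $s = 3h$. The second expression yields $h_7 - h_8 = s/2 = 5h$. Hence $h_6 = h - 5h = 3h \notin H$, a contradiction.
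\end{proof}

\subsection{Three or more pebbles}

\begin{proposition}\label{prop:example}
For every $k \geq 3$ there are finite structures $\As_k$, $\Bs_k$ and first-order sentences $\kappa_i$, $\psi_i$ $(i \geq 0)$ such that:
\begin{enumerate}
\item $\kappa_i$ is existential positive, and $\psi_i$ has $k$ variables and rank $k+2i+4$.
\item In every structure, $\kappa_i$ implies $\psi_i$, and $\psi_i$ implies $\kappa_{i+1}$.
\item $\kappa_0$ is true in $\As_k$, and every $\kappa_i$ is false in $\Bs_k$.
\item $\Pk\As_k \to \Bs_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $k = 3$ this follows from the three preceding lemmas and Proposition~\ref{prop:facts}(4). Let $k > 3$, and give each $E_{ij}$ an additional $k-3$ arguments. In the sentences, fill these with the same new variables $z_1, \ldots, z_{k-3}$ in every atom, and quantify these variables existentially at the front. Then (1) is clear, and (2) follows by applying Lemma~\ref{lem:implications} for fixed values of the new variables.

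Let $\As_k$ have universe $\{0,1,2,3,p_1, \ldots, p_{k-3}\}$, with $E_{ij} = \{ (\vec{p},i,j) \}$. Let $\Bs_k$ have as universe the disjoint union of $V$ and $V^4$. Let $E_{ij}(\vec{q},v,w)$ hold iff $q_1, \ldots, q_{k-3} \in V^4$, $v,w \in V$, and
\[ (w + \tau_j) - (v + \tau_i) \in He_{ij}, \qquad \text{where } (\tau_0,\tau_1,\tau_2,\tau_3) := q_1 + \cdots + q_{k-3} . \]

Clearly $\As_k \models \kappa_0$. Write any $\kappa_l$ as a prenex conjunctive query. By the definition of the terms, its variables other than $\vec{z}$ can be given sorts in $\{0,1,2,3\}$ so that every atom $E_{ij}(\vec{z},x,y)$ has $x$ of sort $i$ and $y$ of sort $j$. Given a satisfying assignment in $\Bs_k$, add $\tau_i$ to the value of each variable of sort $i$. This gives a satisfying assignment for the original query in $\Bs_3$, contrary to Lemma~\ref{lem:false}. So (3) holds.

For (4), let $\HH$ consist of the partial homomorphisms with domain of size $\leq k$ that send $0,1,2,3$ into $V$ and the $p_l$ into $V^4$. We have to extend a member $f$ with domain of size $< k$ to a new element $a$. If the enlarged domain omits some $p_l$, there is no constraint. Otherwise it contains at most three of $0,1,2,3$. If $a$ is one of these, then $\tau$ is already determined, and we apply Lemma~\ref{lem:triangles} to the map $i \mapsto f(i) + \tau_i$. If $a = p_l$, then its value can be chosen to make $\tau$ any element of $V^4$. We choose it so that $i \mapsto f(i) + \tau_i$ is a partial homomorphism into $\Bs_3$, as Lemma~\ref{lem:triangles} allows.
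\end{proof}

\subsection{At most two pebbles}

\begin{proposition}\label{prop:two}
Let $k \leq 2$, and let $\As$, $\Bs$ be finite with $\Pk\As \to \Bs$. There is a finite structure $\Ys \to \Bs$ such that $\As + \As$ and $\Ys + \Ys$ agree on $\LL^k$.
\end{proposition}
\begin{proof}
Take $\HH$ as in Proposition~\ref{prop:facts}(4), viewing partial maps as sets of pairs. The elements of $\Ys$ are the pairs $(a,b)$ with $\{(a,b)\} \in \HH$. A tuple of pairs belongs to $R^{\Ys}$ iff its set of entries is in $\HH$ and its first components form a tuple of $R^{\As}$. The second projection is a homomorphism to $\Bs$.

Call two elements of $\As + \As$ \emph{close} if they lie in the same copy. Call two elements of $\Ys + \Ys$ close if they lie in the same copy and together form a member of $\HH$. In the $k$-pebble game, Duplicator always answers with an element lying over the same element of $A$ as Spoiler's choice. If the other pebble is on the board, she answers close to it when Spoiler's choice is close to it; this is possible by the extension property of $\HH$. When his choice is not close to it, she answers in the copy that does not contain it.

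Corresponding single elements, and corresponding close pairs, satisfy the same atomic formulas. Two elements that are not close are distinct and occur in no common tuple. So the strategy is winning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pebble}]
Let $k \geq 3$, and use Proposition~\ref{prop:example}. The sentence $\Psi := \bigvee_i \psi_i$ belongs to $\LL^k$. It is equivalent in all structures to $\bigvee_i \kappa_i$, so it is preserved under homomorphisms. It is true in $\As_k + \Bs_k$ and false in $\Bs_k$. On the other hand $\As_k + \Bs_k \rightleftarrows_{\Pk} \Bs_k$. In one direction use the inclusion. In the other, combine the family $\HH$ on $\As_k$ with the identity on $\Bs_k$.

Let $k \leq 2$. If $\Pk\As \to \Bs$, then by Proposition~\ref{prop:two} a preserved sentence of $\LL^k$ passes from $\As$ to $\As + \As$, then to $\Ys + \Ys$, and then to $\Bs$.
\end{proof}

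By Proposition~\ref{prop:facts}(1), $\Psi$ is not equivalent to any sentence of $\exists\LL^k$, even on finite structures. The same example shows that, for $k \geq 3$, clause (1) of Theorem~\ref{thm:main} implies none of the other three when $\Ek$ is replaced by $\Pk$.

\section{Bounding Both Pebbles and Rounds}

\subsection{Cops and robber}
The \emph{Gaifman graph} of a structure joins two distinct elements if they occur in a common tuple. A \emph{$k$-pebble forest cover} of a graph is a forest order on its vertices, together with a labelling $p$ by $\{1, \ldots, k\}$, subject to two conditions. Adjacent vertices are comparable; and if $u < v$ are adjacent, then $p(u) \neq p(w)$ for $u < w \leq v$. Its \emph{height} is the size of its largest chain. Such a cover of the Gaifman graph of $\Ds$, of height $\leq n$, gives a homomorphism $\Ds \to \Pkn\Ds$: send $d$ to the increasing sequence of moves $(p(c),c)$ with $c \leq d$ (see \cite{AS,DJR}).

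In the \emph{$k$-cop $n$-round game} on a finite graph, Robber first chooses a vertex, with no cops on the graph. In each round, Cop removes any cops he wishes, leaving at most $k-1$, and announces a vertex. Robber moves along a path that avoids the remaining cops, and then a cop is placed on the announced vertex. Cop wins if, within $n$ rounds, a cop is placed on Robber's vertex. No monotonicity is required of his strategy.

\begin{theorem}[Adler and Fluck \cite{AF}; see also \cite{AFSS}]\label{thm:AF}
Cop has a winning strategy in the $k$-cop $n$-round game on a finite graph iff the graph has a $k$-pebble forest cover of height $\leq n$.
\end{theorem}

\begin{lemma}\label{lem:core}
Let $\Ds$ be a core, and form $\Ds^1$ with $\CC = \Pkn$. If $\Ds \to \Ds^1$, then $\Ds \to \Pkn\Ds$.
\end{lemma}
\begin{proof}
Let $g : \Ds \to \Ds^1$. Then $\pi \circ g$ is an automorphism. After composing $g$ with its inverse, we may assume that $g(d) = (d,S_d)$ for all $d$. By Theorem~\ref{thm:AF}, it suffices to give a winning strategy for Cop on the Gaifman graph of $\Ds$.

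Cop keeps a sequence $w$, initially empty. He maintains that the cops stand on the last elements of the plays live in $w$, and that $g(d)$ is odd at $w$, where $d$ is Robber's vertex. Suppose Robber has not been caught. Then $w$ does not end in $d$, so by Lemma~\ref{lem:step}, $g(d)$ is odd at a play $w' = w[(p,a)]$. Cop leaves in place the cops on the last elements of the proper prefixes live in $w'$, removes the others, and announces $a$. These prefixes are live in $w$ and have distinct pebbles other than $p$, so the move is legal.

Robber now moves to some $d'$ along a path that avoids the remaining cops. For each edge $\{c,c'\}$ of the path, $g(c)$ and $g(c')$ occur in a common tuple of $\Ds^1$, and Lemma~\ref{lem:transfer} applies to $w'$. Hence $g(d')$ is odd at $w'$, and Cop continues with $w'$. The sequence grows in each round, and plays have length at most $n$. So Robber is caught within $n$ rounds.
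\end{proof}

\subsection{Preservation}

\begin{theorem}\label{thm:closure}
Let $\KK$ be a class of finite structures closed under homomorphisms and under $\cong_{\Pkn}$. If $\As \in \KK$, then $\Pkn\As \in \KK$.
\end{theorem}
\begin{proof}
Forgetting the pebbles is a homomorphism $\Pkn\Xs \to \En\Xs$. Composing with it takes $I$-morphisms to $I$-morphisms and respects coextension. So $\cong_{\En}$ implies $\cong_{\Pkn}$, and Theorem~\ref{thm:sandwich} shows that $\Xs \in \KK$ implies $\En\Xs \in \KK$.

Consider the structures $\En\Xs$ with $\Xs \in \KK$ and $\Xs \to \As$. There are finitely many up to homomorphic equivalence. Choose one that is minimal in the preorder $\to$, and let $\Ds$ be its core. Then $\Ds \in \KK$ and $\Ds \to \As$. If $\Ys \in \KK$ and $\Ys \to \Ds$, then $\En\Ys \to \Ds$, and minimality gives $\Ds \to \En\Ys \to \Ys$.

Now form the parity structures of $\Ds$ with $\CC = \Pkn$. By Proposition~\ref{prop:iso}, $\Ds^1 \in \KK$. Since $\Ds^1 \to \Ds$, the previous paragraph gives $\Ds \to \Ds^1$. By Lemma~\ref{lem:core}, $\Ds \to \Pkn\Ds \to \Pkn\As$. Hence $\Pkn\As \in \KK$.
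\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
(1) Each link of a chain gives a coKleisli morphism, and these compose. For the converse, apply Theorem~\ref{thm:closure} to the class of finite structures reachable from $\As$ by a chain.

(2) By Proposition~\ref{prop:facts}(2), Theorem~\ref{thm:closure} applies to the class $\KK$ of finite models of the sentence. So a finite $\Bs$ is in $\KK$ iff $\Pkn\As \to \Bs$ for some $\As \in \KK$. Thus $\KK$ is defined by $\bigvee_{\As \in \KK} \chi_{\As}$, which is equivalent to a finite disjunction.

(3) Take $\As_k$ and $\Bs_k$ from Proposition~\ref{prop:example}. Then $\Pkn\As_k \to \Pk\As_k \to \Bs_k$. Suppose there is a chain, of the weaker kind, with $n \geq k+2m+2$. Then $\psi_0, \ldots, \psi_{m-1}$ all belong to $\LL^k_n$. We have $\As_k \models \kappa_0$. If the structure preceding $\Xs_i$ satisfies $\kappa_{i-1}$, then $\Xs_i$ satisfies $\kappa_{i-1}$ and hence $\psi_{i-1}$. So $\Ys_i$ satisfies $\psi_{i-1}$ and hence $\kappa_i$. By induction $\Bs_k \models \kappa_m$, a contradiction.
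\end{proof}

\section{Further Directions}

\textbf{The length of chains.}
The minimality argument in Theorem~\ref{thm:closure} gives no useful upper bound on $m$, while our lower bound is linear in $n$. We do not know the true growth rate. For $n \leq k$ a single step suffices, by Theorem~\ref{thm:sandwich}, since then $\En\As \to \Pkn\As$. For $k \geq 3$ and $n \geq k+4$ it does not. We have not settled the three values of $n$ in between.

\textbf{More variables.}
The sentence $\Psi$ of Section~\ref{sec:pebble} is equivalent to an existential positive sentence with $k+1$ variables. Over arbitrary structures, is every preserved sentence of $\LL^k$ equivalent to a sentence of $\exists\LL^l$ for some $l$?

\textbf{Other comonads.}
The proof of Proposition~\ref{prop:iso} uses little beyond the counit and the coextension. What is special to $\Ek$ is the homomorphism $\As^1 \to \Ek\As$, which exists because no move is ever forgotten. An axiomatic form of this property, in the setting of \cite{AR}, should identify further logics whose preservation theorems hold in the finite without loss of resources.

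\end{document}
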